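\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathsf E}
\newcommand{\dist}{\mathsf d_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Davies semigroups and cutoff]{Davies semigroups and cutoff for mean-field quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

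\begin{abstract}
We study the Davies semigroup of $n$ quantum spins with a mean-field pair interaction and no external field, whose largest coupling $J$ is positive. When the mean-field equation has only its paramagnetic solution and $\beta J<1$, we prove cutoff in trace distance at time $\log n/(2(1-\beta J))$, with a bounded window. This covers the whole high temperature phase of the XYZ model, and the $\operatorname{SU}(d)$ interchange model up to its spinodal temperature. For the Heisenberg and interchange models, recent spectral gap estimates gave mixing times polynomial in $n$. At the spinodal temperature, for $d\ge3$, we show that the mixing time is of order $n^{1/3}$ and that there is no cutoff.
\end{abstract}
\maketitle

\section{Introduction}

Let $X^1,X^2,X^3$ be the Pauli matrices, and consider on $(\C^2)^{\otimes n}$ the mean-field XYZ Hamiltonian
\[
H=-\frac1n\sum_{i<j}\big(J_1X^1_iX^1_j+J_2X^2_iX^2_j+J_3X^3_iX^3_j\big),\qquad J=\max_aJ_a>0.
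\]
For $J_2=J_3=0$ this is the Curie--Weiss model. Levin, Luczak and Peres \cite{LLP} proved that its Glauber dynamics has a cutoff when $\beta J<1$. If each spin is updated at rate one, the distance to equilibrium falls from almost $1$ to almost $0$ in a bounded window around
\begin{equation}\label{tn}
t_n=\frac{\log n}{2(1-\beta J)}.
\end{equation}
For general couplings the terms of $H$ do not commute. The Glauber dynamics is then replaced by the semigroup of Davies \cite{Da}, which describes the spins in weak contact with a heat bath. The initial state may be entangled, and the jump operators act on all the spins at once. We shall see that cutoff still takes place at time \eqref{tn}, with a bounded window.

For spins of dimension $d\ge3$ the transition may be of first order. Cuff, Ding, Louidor, Lubetzky, Peres and Sly \cite{Cuff} showed that the mean-field Potts model has cutoff up to a spinodal inverse temperature $\beta_s$, where the mixing time becomes $n^{1/3}$. We prove the same for its quantum counterpart, the interchange model. More generally, we prove cutoff for pair interactions in any dimension whenever the mean-field equation has a unique, nondegenerate solution (theorem \ref{cutoff}). We assume throughout that there is no external field and that some coupling is positive.

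The earlier results on these semigroups concern the spectral gap. For the isotropic Heisenberg ferromagnet, Basso, Bergamaschi, Lin, Ragone and Stubbs \cite{Basso} proved that the gap is of order one in the high temperature phase, which bounds the mixing time by $O(n)$. They proposed the XY, XXZ and interchange models as the next cases. Raikovich, M\'ak, Czab\'an and Gily\'en \cite{Raik} treated the critical point and other samplers. For the interchange model with $d\ge3$, Escobar, Lin, Ragone and Stubbs \cite{Esc} proved that the gap is at least an inverse power of $n$ for $\beta<\beta_s$ and is exponentially small for $\beta_s<\beta<d$. They left $\beta=\beta_s$ open. See also \cite{BDP} on rapid mixing of Gibbs samplers with all-to-all interactions. Quantum cutoff has been studied for product and commuting generators in \cite{KRW}, and for free fermions in \cite{Ve}.

Section \ref{collective} collects some facts about permutation invariant states, and section \ref{davies} recalls the Davies semigroup. In section \ref{invariant} we restrict it to invariant observables, which gives the decay of the magnetization. The main difficulty is to pass from there to the full state, and this is done in section \ref{entropy} by entropy estimates. Cutoff is proved in section \ref{seccutoff}. The last section deals with the interchange model.

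\section{Collective observables}\label{collective}

Fix $d\ge2$ and $\beta>0$, and let $\cH=(\C^d)^{\otimes n}$. We write $\Tr$ for the trace, $\tr$ for the normalized trace, and $\|\cdot\|_1,\|\cdot\|_2$ for the Schatten norms associated with $\Tr$. Constants $c,C>0$ do not depend on $n$, on time or on the initial state, and $n$ is always assumed large. Let $(X^a)_{1\le a\le d^2-1}$ be traceless Hermitian matrices with $\tr X^aX^b=\delta_{ab}$. Put
\[
H=-\frac1n\sum_{i<j}\sum_aJ_aX^a_iX^a_j,\qquad Z=\tr e^{-\beta H},\qquad \sigma=\frac{e^{-\beta H}}{d^nZ}.
\]
Every symmetric pair interaction with vanishing partial traces has this form for a suitable basis $(X^a)$. We assume $J=\max_aJ_a>0$, and let $\alpha_a=1-\beta J_a$ and $\alpha=1-\beta J$.

Let $P_{ij}$ exchange the sites $i$ and $j$, so that $\sum_aX_i^aX_j^a=dP_{ij}-1$. Define
\[
m_a=\frac1n\sum_iX^a_i,\qquad q=\sum_am_a^2,\qquad r=\Big(q+\frac1n\Big)^{1/2},\qquad v=-\frac2nH.
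\]
Then $v=\sum_aJ_am_a^2+O(1/n)$, and $|H|\le Cnr^2$. Schur--Weyl duality reads $\cH=\bigoplus_\lambda W_\lambda\otimes V_\lambda$. Here $\lambda$ runs over the partitions of $n$ with at most $d$ rows, and $W_\lambda$, $V_\lambda$ are irreducible representations of the symmetric and unitary groups. Let $\Pi_\lambda$ be the corresponding projections, $x=\lambda/n$ and $u=(1/d,\dots,1/d)$. With $S$ denoting entropy, we have the standard bounds
\begin{equation}\label{dims}
\sum_\lambda\dim V_\lambda\le n^C,\qquad \log\dim W_\lambda\ge nS(x)-C\log n.
\end{equation}
The operator $\sum_{i\ne j}P_{ij}$ acts on the block $\lambda$ as $\sum_k\lambda_k(\lambda_k+1-2k)$. Hence $q$ acts there as the scalar
\begin{equation}\label{casimir}
q(\lambda)=d|x-u|^2+\frac dn\sum_kx_k(d+1-2k),
\end{equation}
and $r(\lambda)$ is of order $|x-u|+n^{-1/2}$. By the branching rule, a one-site operator moves at most one box of $\lambda$. Such a move changes $q$ by $O(r/n)$. We write $B=O(r^k)$ when $\|B\Pi_\lambda\|\le Cr(\lambda)^k$ for all $\lambda$. Thus $m_a=O(r)$ and $1/n=O(r^2)$. This notation is multiplicative on operators which move a bounded number of boxes.

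We write $D(\cdot\|\cdot)$ for relative entropy, and $D(\rho)$ for the entropy relative to the maximally mixed state. We shall use the following consequence of the Gibbs variational principle and the Golden--Thompson inequality: for Hermitian $G$,
\begin{equation}\label{gibbs}
\Tr\rho G\le D(\rho\|\rho')+\log\Tr\rho'e^G.
\end{equation}
A state is called symmetric if it commutes with permutations. The measure in the next lemma is the one used in \cite{CKMR}.

\begin{lem}\label{finetti}
Let $\rho$ be a symmetric state on $(\C^k)^{\otimes n}$, with $l$-site marginals $\rho^{(l)}$. There is a probability measure $\mu$ on the states of $\C^k$ such that
\[
\Big\|\rho^{(l)}-\int\xi^{\otimes l}d\mu\Big\|_1\le \frac{C_{k,l}}n,
\]
and, for every faithful state $\tau$ of $\C^k$,
\[
D(\rho\|\tau^{\otimes n})\le n\int D(\xi\|\tau)\,d\mu+C_k(\log n+\|\log\tau\|).
\]
\end{lem}
\begin{proof}
Let $\Psi\in\operatorname{Sym}^n(\C^k\otimes\C^k)$ be the canonical purification of $\rho$, and let $N_n$ be the dimension of this space. Choose a unit vector $\psi\in\C^k\otimes\C^k$ with density $N_n|\la\psi^{\otimes n},\Psi\ra|^2$. Let $\mu$ be the law of its first marginal $\xi$. By Schur's lemma, the mean of $|\psi\ra\la\psi|^{\otimes l}$ is
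\[
\frac{N_n}{N_{n+l}}\Tr_{1,\dots,n}\big[(|\Psi\ra\la\Psi|\otimes1)\Pi_{\rm sym}\big],
\]
where $\Pi_{\rm sym}$ is the average of the permutations of $n+l$ sites. All but a fraction $O(1/n)$ of them send the last $l$ sites into the first $n$. This gives the first assertion, and for $l=1$ the exact formula $\int\xi\,d\mu=(n\rho^{(1)}+k)/(n+k^2)$.

The quantity $\int S(\xi)d\mu$ is a $\operatorname U(k)\times\operatorname U(k)$-invariant quadratic form in $\Psi$. Since $\operatorname{Sym}^n(\C^k\otimes\C^k)=\bigoplus_\lambda V_\lambda\otimes V_\lambda$ is multiplicity free, it equals $\sum_\lambda s_\lambda\Tr\rho\Pi_\lambda$ for some scalars $s_\lambda$. Evaluating on a highest weight vector and using concavity,
\[
s_\lambda\le S\Big(\frac{\lambda+k}{n+k^2}\Big)\le S(\lambda/n)+\frac{C\log n}n .
\]
As $S(\rho)\ge\sum_\lambda\Tr(\rho\Pi_\lambda)\log\dim W_\lambda$, we obtain $S(\rho)\ge n\int S(\xi)d\mu-C\log n$ from \eqref{dims}. The second assertion follows.
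\end{proof}

For a state $\xi$ of $\C^d$, let $\xi_a=\Tr\xi X^a$ and $h(\xi)=-\sum_aJ_a\xi_aX^a$. The free energy is $F(\xi)=D(\xi)-\frac\beta2\sum_aJ_a\xi_a^2$. Its minimizers solve the mean-field equation
\begin{equation}\label{mf}
\xi=e^{-\beta h(\xi)}/\Tr e^{-\beta h(\xi)}.
\end{equation}
Hence the second of the following conditions implies the first.
\begin{itemize}
\item[(A)] $\beta J<1$, and $1/d$ is the only minimizer of $F$.
\item[(B)] $\beta J<1$, and $1/d$ is the only solution of \eqref{mf}.
\end{itemize}

\begin{lem}\label{statics}
Under {\rm(A)}, $1\le Z\le e^{o(n)}$, and for every $\eps>0$ there is $c>0$ such that $\Tr\sigma1_{\{r>\eps\}}\le e^{-cn}$.
\end{lem}
\begin{proof}
Jensen's inequality gives $Z\ge1$. Let $\Pi$ be $1$ or $1_{\{r>\eps\}}$, and let $\rho$ be the state proportional to $\Pi e^{-\beta H}$. Then $-\log\tr\Pi e^{-\beta H}=D(\rho)+\beta\Tr\rho H$. Consider any subsequence along which the measures of lemma \ref{finetti} converge to some $\mu$. Subadditivity gives $D(\rho)\ge\lfloor n/l\rfloor D(\rho^{(l)})$. Moreover
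\[
D\Big(\int\xi^{\otimes l}d\mu\Big)\ge l\int D(\xi)\,d\mu-\log N_l,
\]
because the states $\xi^{\otimes l}$ have purifications in a common space of dimension $N_l$, which bounds their Holevo information. Letting $n$ and then $l$ go to infinity, we get $\liminf(-n^{-1}\log\tr\Pi e^{-\beta H})\ge\int Fd\mu\ge0$. If $\Pi=1_{\{r>\eps\}}$, then $\int\sum_a\xi_a^2\,d\mu\ge\eps^2$, so that $\int Fd\mu>0$.
\end{proof}

\section{Davies semigroup}\label{davies}

Let $\delta=[H,\cdot]$. Any operator decomposes as $A=\sum_\omega A(\omega)$, with $\delta A(\omega)=\omega A(\omega)$. In all sums below, $A$ runs over the operators $X^a_i/d$. For a bounded function $\gamma\ge0$, define
\[
L_\gamma(\rho)=\sum_{A,\omega}\gamma(\omega)\Big(A(\omega)\rho A(\omega)^*-\frac12\{A(\omega)^*A(\omega),\rho\}\Big).
\]
We fix a bounded, positive, Lipschitz function $\gamma$ with $\gamma(\omega)=e^{-\beta\omega}\gamma(-\omega)$, normalized by $\gamma(0)=1$. Until section \ref{interchange} we also assume
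\begin{equation}\label{smooth}
\gamma(\omega)=1-\beta\omega/2+O(\omega^2).
\end{equation}
This is automatic if $\gamma$ is of class $C^2$ near $0$, as for $\gamma(\omega)=2/(1+e^{\beta\omega})$. It is used only in lemma \ref{drift}. We write $L=L_\gamma$, $L^*$ for its adjoint, $\rho_t=e^{tL}\rho$, and
\[
\dist(t)=\frac12\sup_\rho\|\rho_t-\sigma\|_1,
\]
where the supremum is over all states of $\cH$. The law of $r$ in the state $\rho_t$ is denoted by $\P_t$.

We recall some standard properties. The generator commutes with conjugation by permutations and by $e^{i\theta H}$. If $f$ commutes with $H$, then $L(\sigma f)=\sigma L^*f$; in particular $L\sigma=0$. For Hermitian $G$ and $G_t=e^{tL^*}G$,
\begin{equation}\label{dirichlet}
\frac d{dt}\Tr\sigma G_t^2=-\mathcal E(G_t),\qquad\mathcal E(G)=\sum_{A,\omega}\gamma(\omega)\big\|[A(\omega),G]\sqrt\sigma\big\|_2^2.
\end{equation}
Let $\sE_i$ be the map which replaces site $i$ by the maximally mixed state. The Lindblad generator with jumps $A$ is $\sum_i(\sE_i-\id)$. Therefore, for the constant weight $1$,
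\begin{equation}\label{average}
L_1=\lim_{T\to\infty}\frac1T\int_0^Te^{i\theta\delta}\circ\sum_i(\sE_i-\id)\circ e^{-i\theta\delta}\,d\theta.
\end{equation}

\begin{lem}\label{freq}
For every $k\ge0$ we have $\delta^kA=O(r^k)$ and
\[
\sum_\omega\omega^{2k}A(\omega)^*A(\omega)\le C_kr^{2k}.
\]
In particular $B_\eps:=\sum_A\sum_{|\omega|>\eps}A(\omega)^*A(\omega)\le C_kn(r/\eps)^{2k}$.
\end{lem}
\begin{proof}
For an operator $Y$ of site $i$, we have $\delta Y=-\sum_bJ_b[X^b_i,Y](m_b-X_i^b/n)$. Hence $\delta m_a$ is a combination of the operators $m_bm_c$, $m_b/n$ and $1/n$. Give weight $0$ to the operators of site $i$, weight $1$ to the $m_a$, and weight $2$ to $1/n$. The derivation $\delta$ raises the weight by at least one, so $\delta^kA=O(r^k)$. As $\delta^kA$ moves a bounded number of boxes, $(\delta^kA)^*\delta^kA\le C_kr^{2k}$. It remains to average this inequality over the flow $e^{i\theta\delta}$.
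\end{proof}

\section{Invariant observables}\label{invariant}

A quantum Markov evolution which commutes with a group preserves the algebra of invariants. This is used in \cite{CD} for quantum random walks and in \cite{Basso} for Davies generators. Here the permutation invariants form the algebra $\bigoplus_\lambda\operatorname{End}(V_\lambda)$, whose center is spanned by the $\Pi_\lambda$.

Let $G$ be a function of the commuting observables $H$ and $\lambda$. Then $L^*G$ and $L(1)$ are permutation invariant and commute with $H$. They therefore preserve the joint eigenspaces of $(H,\lambda)$. To bound them as operators, it is enough to bound their expectation $\la\cdot\ra$ in a unit vector $\psi$ of such an eigenspace, say with labels $(E,\lambda)$. Writing $\Pi_{E',\lambda'}$ for the joint spectral projections, we have
\begin{equation}\label{jump}
\la L^*G\ra=\int\gamma(\omega)\,\Delta G\,d\nu,\qquad\nu(E',\lambda')=\sum_A\|\Pi_{E',\lambda'}A\psi\|^2,
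\end{equation}
where $\omega=E'-E$ and $\Delta G=G(E',\lambda')-G(E,\lambda)$. The mass of $\nu$ is at most $n$, and $\int|\omega|^kd\nu\le C_knr^k$ by lemma \ref{freq}.

\begin{lem}\label{drift}
Up to errors $O(r^3+1/n)$, uniformly in $\psi$,
\[
\la L^*q\ra=-2\sum_a\alpha_a\la m_a^2\ra,\qquad\la L^*v\ra=-2\sum_a\alpha_aJ_a\la m_a^2\ra,\qquad\frac1n\la L(1)\ra=\beta v.
\]
\end{lem}
\begin{proof}
By \eqref{average}, $\int\Delta q\,d\nu=-2q+O(1/n)$ and $\int\Delta v\,d\nu=-2v$. Next, $\int\omega\Delta G\,d\nu=\sum_A\la(\delta A)^*[G,A]\ra$. For $A$ at site $i$,
\[
\delta A=-\sum_bJ_b[X^b_i,A]m_b+O(n^{-1}),\qquad[q,A]=\frac2n\sum_c[X^c_i,A]m_c+O(n^{-2}),
\]
and $[v,A]=-\frac2n\delta A$. The sum of $[X^b_i,A]^*[X^c_i,A]$ over the jumps at site $i$ is $\delta_{bc}+X^b_iX^c_i$. Its sum over $i$ is $n(2\delta_{bc}+O(r))$. Thus, up to the allowed error,
\[
\int\omega\Delta q\,d\nu=-4\sum_aJ_a\la m_a^2\ra,\qquad\int\omega\Delta v\,d\nu=-4\sum_aJ_a^2\la m_a^2\ra.
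\]
Since $\Delta q=O(r/n)$ and $\Delta v=-2\omega/n$, the remainder in \eqref{smooth} contributes $O(r^3)$. This proves the first two formulas. Finally $\la L(1)\ra=\int(\gamma(-\omega)-\gamma(\omega))d\nu$, where
\[
\gamma(-\omega)-\gamma(\omega)=(\gamma(\omega)+\gamma(-\omega))\tanh(\beta\omega/2)=\beta\omega+O(|\omega|^3),
\]
and $\int\omega\,d\nu=nv$.
\end{proof}

From now on, until the end of section \ref{seccutoff}, we assume (A). Thus $0<\alpha<1$.

\begin{lem}\label{confine}
For every $\eps>0$ there are $\eps',c>0$ such that, if $\rho$ is supported in $\{r\le\eps'\}$, then $\P_t(r>\eps)\le e^{-cn}$ for all $t\ge0$.
\end{lem}
\begin{proof}
Symmetrizing $\rho$ does not change $\P_t$. By \eqref{dims} and lemma \ref{statics}, a symmetric $\rho$ then satisfies
\[
\rho\le\sum_{r(\lambda)\le\eps'}\frac{\Pi_\lambda}{\dim W_\lambda}\le e^{C\eps'^2n+o(n)}\sigma.
\]
The semigroup preserves the bound by a multiple of $\sigma$. We conclude by lemma \ref{statics}.
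\end{proof}

By \eqref{jump}, lemma \ref{drift} and Taylor's formula, there is $C_0$ such that for all $k\ge2$
\begin{equation}\label{rk}
L^*r^k\le-k(\alpha-C_0r)r^k+C_kr^{k-2}/n.
\end{equation}
Let $r_*\le1$ be the $\eps'$ given by lemma \ref{confine} for $\eps=\alpha/(20C_0)$. We decrease it so that $r(\lambda)\le r_*$ implies $x_d\ge1/(2d)$.

\begin{defi}
A state is said to be localized if it is supported in $\{r\le r_*\}$.
\end{defi}

\begin{prop}\label{moments}
If $\rho$ is localized, the moments $M_k(t)=\Tr\rho_tr^k$, $k\ge2$, satisfy
\begin{align*}
M_k(t)&\le M_k(0)e^{-0.9k\alpha t}+C_kn^{-k/2},\\
M_2(t)&\le(M_2(0)+CM_3(0))e^{-2\alpha t}+C/n,\\
M_4(t)&\le(M_4(0)+CM_5(0))e^{-4\alpha t}+CM_2(0)e^{-2\alpha t}/n+C/n^2.
\end{align*}
Moreover $n\Tr\sigma r^2\le C$ and $Z\le C$.
\end{prop}
\begin{proof}
On $\{C_0r\le\alpha/20\}$, the right side of \eqref{rk} is at most $-0.9k\alpha r^k+C_kn^{-k/2}$. The complement has probability at most $e^{-cn}$. This gives the first bound. Inserting it in $M_k'\le-k\alpha M_k+CM_{k+1}+CM_{k-2}/n$, for $k=2$ and then $k=4$, gives the next two. The stationary state $\sigma$ is exponentially close to a localized state, so $n\Tr\sigma r^2\le C$. Finally $Z^{-1}=\Tr\sigma e^{\beta H}\ge e^{\beta\Tr\sigma H}\ge c$.
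\end{proof}

We now show that under (B) every state becomes almost localized in bounded time. The next proof adapts the use of energy-entropy inequalities by Fannes, Spohn and Verbeure \cite{FSV}.

\begin{lem}\label{kms}
Consider, along a sequence $n\to\infty$, symmetric states $\rho$ commuting with $H$, whose measures from lemma \ref{finetti} converge to $\mu$. Suppose that for every jump $A$ at site $1$,
\[
\sum_\omega\gamma(\omega)\big\|A(\omega)\sqrt\rho-e^{\beta\omega/2}\sqrt\rho A(\omega)\big\|_2^2\to0.
\]
Then every $\xi$ in the support of $\mu$ solves \eqref{mf}.
\end{lem}
\begin{proof}
Let $B=\varphi(\delta)A$, with $\varphi\in C_c^\infty(\R)$ and $A$ a jump at a fixed site. By Fourier inversion, $B$ and $e^{-\beta\delta/2}B$ are bounded uniformly in $n$. Different frequencies are orthogonal, so the hypothesis gives
\[
\big\|(e^{-\beta\delta/2}B)\sqrt\rho-\sqrt\rho B\big\|_2\to0.
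\]
Since $e^{-\beta\delta/2}$ is multiplicative, this extends to any fixed polynomial $B$ in such operators. For $s>0$ we have $\beta\omega-1-\log s+se^{-\beta\omega}\ge0$. Integrating against the spectral measure of $\delta$ in the vector $B\sqrt\rho$, we get
\begin{equation}\label{eeb}
\liminf_n\Tr\rho\big(\beta B^*\delta B-(1+\log s)B^*B+sBB^*\big)\ge0.
\end{equation}
If $\varphi(0)=1$, then $\varphi(\delta/R)A-A$ and its image under $\delta$ have norm at most $C/R$, because $\delta A$ and $\delta^2A$ are bounded. Hence \eqref{eeb} holds for every fixed operator $B$ of the first $l$ sites. For such $B$, it becomes
\[
\int\Tr\xi^{\otimes l}\Big(\beta B^*\Big[\sum_{i\le l}h(\xi)_i,B\Big]-(1+\log s)B^*B+sBB^*\Big)d\mu\ge0.
\]
Take for $B$ the product of an operator $Y$ of site $1$ and a complex polynomial $G$ in the averages of the $X^a$ over the sites $2,\dots,l$. Let $l\to\infty$. With $h=h(\xi)$ and $\dot G=\sum_a\partial_aG\,\Tr\xi[h,X^a]$, the law of large numbers gives
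\[
\int\Big(|G|^2\Tr\xi\big(\beta Y^*[h,Y]-(1+\log s)Y^*Y+sYY^*\big)+\beta\overline G\dot G\Tr\xi Y^*Y\Big)d\mu\ge0.
\]
For $Y=1$ and $s=1$, this says that the form $(G_1,G_2)\mapsto\int\overline{G_1}\dot G_2\,d\mu$ is positive semidefinite. If $G$ is real, then $\dot G$ is imaginary, so $G$ is a null vector of this form. Pairing it with $\dot G$ shows that $\dot G=0$ on the support of $\mu$. Thus $[\xi,h]=0$ there.

The last term of the integral therefore vanishes. By density of polynomials, the coefficient of $|G|^2$ is nonnegative on the support, for all $Y$ and $s$. Fix $\xi$ in the support, and a common eigenbasis of $\xi$ and $h$, with eigenvalues $p_k$ and $h_k$. The choice $Y=|l\ra\la k|$, $s=e^{\beta(h_l-h_k)}$ gives $p_le^{\beta h_l}\ge p_ke^{\beta h_k}$ for all $k,l$, which is \eqref{mf}.
\end{proof}

\begin{prop}\label{global}
Under {\rm(B)}, there is $T$ such that $\sup_\rho\P_T(r>r_*)\to0$.
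\end{prop}
\begin{proof}
Averaging $\rho$ over permutations and over the flow $e^{i\theta\delta}$ does not change $\P_t$. We may thus write $\rho_t=\sigma f_t$, where $f_t=e^{tL^*}f_0$ is symmetric and commutes with $H$. Let $N=\Tr\sigma f_t^2$, so that $N\le e^{Cn}$ at $t=0$. The state $\rho'=\sigma f_t^2/N$ satisfies $D(\rho'\|\sigma)\ge\log N$, by Jensen's inequality. By \eqref{dirichlet},
\[
-\frac d{dt}\log N=\sum_{A,\omega}\gamma(\omega)\big\|A(\omega)\sqrt{\rho'}-e^{\beta\omega/2}\sqrt{\rho'}A(\omega)\big\|_2^2,
\]
and all sites contribute equally to this sum.

Fix $\eps>0$. We claim that the sum is at least $cn$ whenever $\log N\ge\eps n$. Otherwise lemma \ref{kms} and (B) give a sequence of such states $\rho'$ whose measures converge to the Dirac mass at $1/d$. Lemma \ref{finetti} then yields $D(\rho'\|\sigma)=D(\rho')+\beta\Tr\rho'H+\log Z=o(n)$, a contradiction.

Thus $N\le e^{\eps n}$ at a time $T$ which does not depend on $n$ or $\rho$. By the Cauchy--Schwarz inequality, $\P_T(r>r_*)^2\le e^{\eps n}\Tr\sigma1_{\{r>r_*\}}$. This tends to $0$ for small $\eps$.
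\end{proof}

\section{Entropy}\label{entropy}

Let $\Phi(\rho)=\frac n2\Tr\rho q$. We show that $D(\rho_t)$ exceeds $\Phi(\rho_t)$ by at most $O(\log n)$ at time
\[
t_n'=t_n-\alpha^{-1}\log\log n,
\]
and then that this excess becomes bounded by time $t_n$.

For the first step we add a reference system $\cR$, a copy of $\cH$ on which the semigroup does not act. We view $\cH\otimes\cR$ as $n$ sites of dimension $d^2$. This reduces the problem to symmetric states, as in \cite{CKR}, and plays the role of the two-coordinate chain of \cite{LLP}. For a faithful state $\tau$ of $\C^d$, define on $\cR$
\[
Q_{ij}=P_{ij}-\tau_i-\tau_j+\Tr\tau^2.
\]
Its partial expectation in the state $\tau$, at either of its two sites, vanishes. The following lemma is an inequality of Hanson--Wright type with operator coefficients.

\begin{lem}\label{hw}
If $\varrho$ is a symmetric state of $\cH\otimes\cR$ and $K$ is Hermitian on $\cH$, then
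\[
n|\Tr\varrho(K\otimes Q_{12})|\le C\|K\|\big(1+D(\varrho\|\varrho_\tau)\big),\qquad\varrho_\tau=d^{-n}1\otimes\tau^{\otimes n}.
\]
\end{lem}
\begin{proof}
Assume $\|K\|\le1$. Let $K_{ij}$ be the conjugate of $K$ by a permutation sending $(1,2)$ to $(i,j)$. Put $G=n^{-1}\sum_{i\ne j}K_{ij}\otimes Q_{ij}$, so that $\Tr\varrho G=(n-1)\Tr\varrho(K\otimes Q_{12})$. In the expansion of $\Tr\varrho_\tau G^p$, a term vanishes if one of its $2p$ indices occurs only once. The remaining terms involve at most $p$ distinct indices. There are at most $\binom np p^{2p}$ of them if $p\le n$, and at most $n^{2p}$ otherwise; both numbers are at most $(enp)^p$. Hence $|\Tr\varrho_\tau G^p|\le(4ep)^p$, and $\Tr\varrho_\tau e^{\pm cG}\le2$ for small $c$. Now apply \eqref{gibbs}.
\end{proof}

\begin{lem}\label{swap}
We have $L^*P_{12}=-2(P_{12}-1/d)+K$, where $\|K\|\le C$ and $\|\Pi K\Pi\|\le C\eps$ for $\Pi=1_{\{r\le\eps\}}$, uniformly in $\eps>0$.
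\end{lem}
\begin{proof}
As $P_{12}$ commutes with $H$, \eqref{average} gives $L_1^*P_{12}=-2(P_{12}-1/d)$. For the same reason $P_{12}$ commutes with $A(\omega)$, unless $A$ is at site $1$ or $2$. So only the jumps at these two sites contribute to $K=(L-L_1)^*P_{12}$, and $\|K\|\le C$. Since $P_{12}$ commutes with $\Pi$,
\[
\|\Pi K\Pi\|\le2\Big\|\sum|\gamma(\omega)-1|\,\Pi A(\omega)^*A(\omega)\Pi\Big\|,
\]
the sum being over these jumps. We conclude by $|\gamma(\omega)-1|\le C(\eps+\omega^2/\eps)$ and lemma \ref{freq}.
\end{proof}

\begin{prop}\label{logn}
If $\rho$ is localized, then $D(\rho_{t_n'})\le\Phi(\rho_{t_n'})+C\log n$.
\end{prop}
\begin{proof}
\emph{Reduction to symmetric states.} Let $\bar\rho$ be the symmetrization of $\rho$, and let $\Psi\in\cH\otimes\cR$ be its canonical purification, which is symmetric. The state $n!^{-1}\sum_\pi\pi\rho\pi^*\otimes|\pi\ra\la\pi|$ extends $\bar\rho$, so it is obtained from $\Psi$ by a channel on $\cR$. By covariance and data processing, $S(\rho_t)\ge S(\cH|\cR)$, where the conditional entropy is computed in the evolution of $\Psi$ at time $t$.

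Now apply on $\cR$ the instrument with Kraus operators $1_{W_\lambda}\otimes|v_\lambda\ra\la e|$. Here $v_\lambda$ is a unit highest weight vector, and $e$ runs over an orthonormal basis of $V_\lambda$. There are at most $n^C$ outcomes $j$, with probabilities $p_j$ and resulting vectors $\Psi_j$. Recording the outcome coherently does not change the conditional entropy, and discarding the record changes it by $O(\log n)$. By concavity of conditional entropy,
\begin{equation}\label{reduce}
D(\rho_t)\le\sum_jp_j\big(n\log d-S(\cH|\cR)_{j,t}\big)+C\log n.
\end{equation}
Each $\Psi_j$ is symmetric. Their marginals on $\cH$ average to $\bar\rho$, so they are localized. Since $\Phi$ is linear and permutation invariant, it is enough to treat a single outcome.

Fix one, with diagram $\lambda$, and note that $r(\lambda)\le r_*$. Let $\varrho_t$ be the evolution of $\Psi_j$. From now on $\Phi$, $M_k$ and $\P_t$ refer to its marginal on $\cH$. Its marginal on $\cR$ is constant, and is the maximally mixed state of $W_\lambda\otimes v_\lambda$. The one-site marginal of the latter is $\tau=\diag(\lambda/n)\ge1/(2d)$. The eigenvalue of $\sum_{i\ne j} P_{ij}$ then gives
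\begin{equation}\label{Qmean}
\Tr\varrho_t(1\otimes Q_{12})=O(1/n).
\end{equation}
The corresponding term of \eqref{reduce} is at most $\cD(t):=D(\varrho_t\|\varrho_\tau)$.

\emph{A bound by one correlation.} Let $\xi$ be a state of $\C^d\otimes\C^d$, with first marginal $\xi'$, and let $b^2=\sum_a(\xi'_a)^2$. Then
\[
D(\xi\|\tfrac1d\otimes\tau)=D(\xi')+D(\xi\|\xi'\otimes\tau)\le\tfrac12b^2+Cb^3+C\|\xi-\xi'\otimes\tau\|_2^2.
\]
Indeed, for small $b$ this follows from Taylor's formula and the inequality $D(\xi\|\zeta)\le\|\zeta^{-1}\|\|\xi-\zeta\|_2^2$. For other $b$ it holds because the left side is bounded. Expanding the square,
\[
\|\xi-\xi'\otimes\tau\|_2^2=\Tr\xi^{\otimes2}(P_{12}\otimes Q_{12}).
\]
Apply lemma \ref{finetti} to $\varrho_t$. For $C_1$ large enough,
\[
w(t):=n\Tr\varrho_t(P_{12}\otimes Q_{12})+C_1\ge n\int\|\xi-\xi'\otimes\tau\|_2^2\,d\mu\ge0.
\]
Also $\int b^kd\mu=M_k+O(1/n)$ for $k=2,4$. We bound $\int b^3d\mu$ by the Cauchy--Schwarz inequality and proposition \ref{moments}. For $t\le t_n$ this gives
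\begin{equation}\label{Dw}
\cD\le\Phi+C\big(w+\log n+ne^{-3\alpha t}+\sqrt ne^{-\alpha t}\big)\le C\big(w+\log n+ne^{-2\alpha t}\big).
\end{equation}

\emph{Decay of the correlation.} Use lemma \ref{swap} with $\eps=e^{-\alpha t/2}$. Replacing $K$ by $\Pi K\Pi$ changes $\Tr\varrho_t(K\otimes Q_{12})$ by at most $C\P_t(r>\eps)^{1/2}$. Hence \eqref{Qmean} and lemma \ref{hw} give
\[
w'\le-2w+C+C\eps(1+\cD)+Cn\P_t(r>\eps)^{1/2}.
\]
For $t\le t_n$ and every $k\ge2$, proposition \ref{moments} gives $\P_t(r>\eps)\le C_ke^{-0.4k\alpha t}$. Together with \eqref{Dw}, we obtain
\[
w'\le-(2-Ce^{-\alpha t/2})w+C\log n+Cne^{-5\alpha t/2}.
\]
As $w(0)\le Cn$, it follows that $w\le C(\log n+ne^{-(2\alpha+\kappa)t})$, where $\kappa=\min(\alpha/2,1-\alpha)>0$. At $t=t_n'$ we have $\sqrt ne^{-\alpha t}=\log n$. The first inequality of \eqref{Dw} therefore gives $\cD\le\Phi+C\log n$.
\end{proof}

For the second step we need a lower bound on the entropy production of depolarizing noise,
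\[
\mathcal I(\rho)=\sum_i\Tr(\rho-\sE_i\rho)\log\rho.
\]

\begin{lem}\label{fisher}
Every faithful state satisfies $\mathcal I(\rho)\ge D(\rho)+\Phi(\rho)-C(1+n\Tr\rho r^3)$.
\end{lem}
\begin{proof}
We have $\mathcal I(\rho)=\sum_iD(\rho\|\sE_i\rho)+\sum_iD(\sE_i\rho\|\rho)$. The first sum is at least $D(\rho)$, by strong subadditivity. For the second, let
\[
Y_i=\frac1n\sum_{j\ne i}(dP_{ij}-1)=\sum_aX^a_im_a-\frac{d^2-1}n.
\]
This operator is Hermitian, commutes with $r$, is $O(r)$, and satisfies $\sE_iY_i=0$. By \eqref{gibbs},
\[
D(\sE_i\rho\|\rho)\ge1-\Tr\rho e^{-Y_i}\ge\Tr\rho\big(Y_i-\tfrac12Y_i^2-Cr^3\big).
\]
It remains to note that $\sum_iY_i=nq+O(1)$, and that
\[
\sum_iY_i^2=\sum_{a,b}m_a\Big(\sum_iX_i^aX_i^b\Big)m_b+O(1)=nq+O(1+nr^3).\qedhere
\]
\end{proof}

\begin{prop}\label{bounded}
If $\rho$ is localized, there is a state $\tilde\rho$ such that $\|\tilde\rho-\rho_{t_n}\|_1\le Cn^{-3}$ and $D(\tilde\rho\|\sigma)\le C$.
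\end{prop}
\begin{proof}
We work on $[t_n',t_n]$. There $\Phi(\rho_t)\le C\log^2n$ and $M_k\le C_kn^{-2k/5}$, so that $nM_3\to0$. Let $\eps=n^{-1/4}$. Lemma \ref{freq} gives $\Tr\rho_tB_\eps\le n^{-10}$.

Let $\tilde\gamma$ equal $\gamma$ on $[-\eps,\eps]$ and $1$ elsewhere. Let $\tilde\rho_t$ be the evolution under $\tilde L=L_{\tilde\gamma}$ which starts at time $t_n'$ from the faithful state $(1-n^{-3})\rho_{t_n'}+n^{-3}d^{-n}1$. Since $B_\eps\le n$, we have $\|(L-\tilde L)\rho_t\|_1\le C(n\Tr\rho_tB_\eps)^{1/2}$. By Duhamel's formula, $\|\tilde\rho_t-\rho_t\|_1\le Cn^{-3}$.

With $\eta=Cn^{-1/4}$ we have $\tilde\gamma\ge1-\eta$. Thus $\tilde L=(1-\eta)L_1+L'$, where $L'$ is a Lindblad generator and $L'(1)=\tilde L(1)$. As in \cite{Sp}, differentiating the inequality $D(e^{sL'}\tilde\rho_t\|e^{sL'}1)\le D(\tilde\rho_t\|1)$ at $s=0$ gives
\[
\Tr L'(\tilde\rho_t)\log\tilde\rho_t\le\Tr\tilde\rho_t\tilde L(1)=\Tr\rho_tL(1)+o(1).
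\]
The last equality holds because $\pm(\tilde L(1)-L(1))\le CB_\eps$ and $\|\tilde L(1)\|\le Cn$.

The right side of lemma \ref{fisher} is invariant under the flow $e^{i\theta\delta}$. By \eqref{average}, it is therefore also a lower bound for the entropy production of $L_1$. Write $\Phi=\Phi(\rho_t)$. Lemma \ref{drift} now yields
\begin{align*}
\frac d{dt}D(\tilde\rho_t)&\le-(1-\eta)\big(D(\tilde\rho_t)+\Phi\big)+\beta n\Tr\rho_tv+C,\\
\frac d{dt}\Phi&\ge-2\Phi+\beta n\Tr\rho_tv-C.
\end{align*}
The energy terms cancel in the difference $\Xi=D(\tilde\rho_t)-\Phi$. As $\eta\Phi\to0$, we get $\Xi'\le-(1-\eta)\Xi+C$. By proposition \ref{logn} and convexity of $D$, $\Xi(t_n')\le C\log n$. Since $\alpha<1$,
\[
\Xi(t_n)\le C(\log n)^{1-(1-\eta)/\alpha}+C\le C.
\]
Finally $nM_2(t_n)\le C$. So $D(\tilde\rho_{t_n}\|\sigma)=D(\tilde\rho_{t_n})+\beta\Tr\tilde\rho_{t_n}H+\log Z$ is bounded.
\end{proof}

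\section{Cutoff}\label{seccutoff}

To go from bounded entropy to small distance, a weak Poincar\'e inequality in the sense of \cite{RW} is enough.

\begin{lem}\label{poincare}
For every $\eps>0$ there is $C_\eps$ such that, for large $n$, every Hermitian $G$ with $\|G\|\le1$ satisfies $\Var_\sigma(G)\le C_\eps\mathcal E(G)+\eps$.
\end{lem}
\begin{proof}
The generator $\sum_i(\sE_i-\id)$ has spectral gap $1$. By \eqref{average}, every operator $Y$ therefore satisfies
\[
\tr|Y-\tr Y|^2\le\frac12\sum_{A,\omega}\tr|[A(\omega),Y]|^2.
\]
Take $Y=G\chi$, where $\chi=(1-nq/R)_+$ and $R\ge1$. Note that $\tr r^4\le C/n^2$, and that $\tr|G-Y|^2\le C/R$. The frequencies $|\omega|>1$ contribute at most $C\tr B_1\le C/n$, by lemma \ref{freq}. For the others, write
\[
[A(\omega),Y]=[A(\omega),G]\chi+G[A(\omega),\chi].
\]
Since $d^{-n}\chi^2\le e^{CR}\sigma$, the first terms contribute at most $e^{CR}\mathcal E(G)$. The second terms contribute at most
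\[
\sum_A\tr|[A,\chi]|^2\le R^{-2}\sum_A\tr|[A,nq]|^2\le CR^{-2}n\tr r^2\le C/R^2.
\]
Hence $\tr|G-\tr G|^2\le e^{CR}\mathcal E(G)+C/R+C/n$. On the other hand, splitting $\sigma$ according to whether $nq\le R'$, with $R'\ge1$, gives
\[
\Var_\sigma(G)\le e^{CR'}\tr|G-\tr G|^2+C/R'.
\]
We choose first $R'$ and then $R$.
\end{proof}

\begin{prop}\label{upper}
We have $\lim_{s\to\infty}\limsup_n\sup_\rho\|\rho_{t_n+s}-\sigma\|_1=0$, where the supremum is over localized states.
\end{prop}
\begin{proof}
Let $G$ be Hermitian with $\|G\|\le1$, and $\bar G=G_s-\Tr\sigma G$. By \eqref{dirichlet} and lemma \ref{poincare}, $\Tr\sigma\bar G^2\le\eps+e^{-s/C_\eps}$. Let $\tilde\rho$ be given by proposition \ref{bounded}. As $\|\bar G\|\le2$ and $\Tr\sigma\bar G=0$, inequality \eqref{gibbs} gives for all $\theta>0$
\[
\theta\Tr\tilde\rho\bar G\le C+e^{2\theta}\big(\eps+e^{-s/C_\eps}\big).
\]
It suffices to take $\theta$ large, then $\eps$ small, then $s$ large.
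\end{proof}

\begin{prop}\label{lower}
We have $\lim_{s\to\infty}\liminf_n\dist(t_n-s)=1$.
\end{prop}
\begin{proof}
Assume $J_1=J$. Let $J'$ be the largest coupling smaller than $J$, or $0$ if there is none. Put
\[
U=\frac{v-J'q}{J-J'}=\sum_ac_am_a^2+O(1/n).
\]
Here $c_a=1$ if $J_a=J$, and $c_a\le0$ otherwise. Thus $U\le r^2+C/n$. Since $\alpha_ac_a\le\alpha c_a$ for all $a$, lemma \ref{drift} gives $L^*U\ge-2\alpha U-C(r^3+1/n)$.

Fix $0<\eps<r_*$. Start from $((1+\eps X^1)/d)^{\otimes n}$ conditioned on $\{r\le r_*\}$, with $\eps$ small enough for this to be a state. By the law of large numbers, $M_k(0)\to\eps^k$ and $\Tr\rho U\to\eps^2$. Let $t=t_n-s$ and $y=\eps^2e^{2\alpha s}$, and assume $y\ge1$. The inequality for $U$ and proposition \ref{moments} give
\[
nM_2(t)\ge(1-C\eps)y-C,\qquad n^2M_4(t)\le(1+C\eps)y^2+Cy.
\]
Hence $\Tr\rho_t(nr^2-y)^2\le C\eps y^2+Cy$, and $\P_t(nr^2<y/2)\le C\eps+C/y$. Under $\sigma$, the same event has probability at least $1-C/y$. Let $s\to\infty$ and then $\eps\to0$.
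\end{proof}

We can now state the main result.

\begin{thm}\label{cutoff}
Let $d\ge2$, $J=\max_aJ_a>0$ and $0<\beta<1/J$. Suppose that $1/d$ is the only solution of the mean-field equation \eqref{mf}, and let $\gamma$ be as in section \ref{davies}. Then the Davies semigroup has cutoff at $t_n=\log n/(2(1-\beta J))$ with a bounded window:
\[
\lim_{s\to\infty}\liminf_{n\to\infty}\dist(t_n-s)=1,\qquad\lim_{s\to\infty}\limsup_{n\to\infty}\dist(t_n+s)=0.
\]
\end{thm}
\begin{proof}
The first limit is proposition \ref{lower}. By the gentle measurement inequality, $\rho_T$ is within $2\P_T(r>r_*)^{1/2}$ of a localized state in trace norm. The second limit thus follows from propositions \ref{global} and \ref{upper}.
\end{proof}

\begin{cor}
For $d=2$, the conclusion of theorem \ref{cutoff} holds for all couplings with $J>0$ and all $0<\beta<1/J$.
\end{cor}
\begin{proof}
Let $b\ne0$ be the Bloch vector of a solution of \eqref{mf}. It is an eigenvector of $\diag(J_a)$ with an eigenvalue $j\in(0,J]$, and $|b|=\tanh(\beta j|b|)$. This is impossible when $\beta J<1$.
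\end{proof}

\section{Interchange model}\label{interchange}

We now take $J_a=1/d$ for all $a$. Then $H=-\frac1n\sum_{i<j}P_{ij}$ up to a constant, and $d=2$ is the Heisenberg ferromagnet. In this section we drop assumption \eqref{smooth}. This allows the Metropolis weight $\min(1,e^{-\beta\omega})$ used in \cite{Basso,Esc}.

The functions of $\lambda$ are the invariants of the symmetric and unitary groups together. So $L^*$ restricts to the generator $\cL$ of a Markov chain on diagrams, which was introduced in \cite{Basso,Esc}. By the branching and Pieri rules, a box moves from row $k$ to row $l$ at rate
\[
n\gamma(\omega)\,\frac{\dim W_{\lambda-e_k}}{\dim W_\lambda}\,\frac{\dim V_{\lambda-e_k+e_l}}{d\dim V_{\lambda-e_k}},\qquad\omega=x_k-x_l+O(1/n).
\]
Let $g(s)=se^{-\beta s}$, and $c_{kl}=\gamma(x_k-x_l)e^{\beta x_k}/d$. Note that $c_{kl}=c_{lk}\ge c$.

\begin{lem}\label{chain}
For every smooth symmetric function $f$ of $x$,
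\[
\cL f=-\sum_{k<l}c_{kl}\big(g(x_k)-g(x_l)\big)(\partial_kf-\partial_lf)+O(1/n).
\]
Moreover lemma \ref{drift} remains true.
\end{lem}
\begin{proof}
Let $\ell_k=\lambda_k+d-k$, and let $\mathsf V$ be the Vandermonde determinant. Put $a_k^\pm(\ell)=\mathsf V(\ell\pm e_k)/\mathsf V(\ell)\ge0$. By the dimension formulas, the two ratios in the rate are $a_k^-(\ell)\ell_k/n$ and $a^+_l(\ell-e_k)/d$. Antisymmetry gives $\sum_ka_k^\pm=d$. Applying the same identity to the first $j$ coordinates, we get
\[
\Big|\sum_{k\le j}(a_k^\pm-1)\Big|\le\frac C{\ell_j-\ell_{j+1}}.
\]
By Abel summation, the $a^\pm$ may be replaced by $1$, with error $O(1/n)$, when they are summed against a quantity which is Lipschitz in $x_k$ and $x_l$. By symmetry of $f$, this applies to $x_k\gamma(x_k-x_l)(\partial_lf-\partial_kf)$. Since $x_k\gamma(x_k-x_l)/d=c_{kl}g(x_k)$, the formula follows.

For $f=|x-u|^2$ it gives $\cL f=-2(1-\beta/d)f+O(r^3+1/n)$. By \eqref{casimir}, and since $v-q/d$ is constant, this proves the first two formulas of lemma \ref{drift}. In the same way,
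\[
\frac1nL(1)=\frac1d\sum_{k<l}(x_k-x_l)\big(\gamma(x_l-x_k)-\gamma(x_k-x_l)\big)+O(1/n).
\]
As $\gamma(-\omega)-\gamma(\omega)=\beta\omega+O(\omega^2)$, the third formula follows.
\end{proof}

Equation \eqref{mf} says that $g$ takes the same value at all the eigenvalues of $\xi$. A solution other than $1/d$ thus has $j$ eigenvalues $x_+>1/\beta$ and $d-j$ eigenvalues $x_-<1/\beta$, for some $1\le j<d$. With $s=\log(x_+/x_-)$, the equation reads $\beta=js+ds/(e^s-1)$. Let
\[
b(s)=s+\frac{ds}{e^s-1},\qquad\beta_s=\inf_{s>0}b(s).
\]
We have $b''>0$, $b(0)=d$ and $b'(0)=1-d/2$. So $\beta_s=2$ for $d=2$. For $d\ge3$, $\beta_s<d$ and the infimum is attained at a single point.

\begin{thm}
For the interchange model with $d\ge2$ and $0<\beta<\beta_s$, there is cutoff at $\log n/(2(1-\beta/d))$ with a bounded window.
\end{thm}
\begin{proof}
Condition (B) holds. By lemma \ref{chain}, the proof of theorem \ref{cutoff} applies.
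\end{proof}

The next theorem shows that (B) cannot be replaced by (A) in theorem \ref{cutoff}.

\begin{thm}
For the interchange model with $d\ge3$ and $\beta=\beta_s$, there is $C$ such that for all $K>0$
\[
e^{-CK}\le\liminf_n\dist(Kn^{1/3})\le\limsup_n\dist(Kn^{1/3})\le C/\sqrt K.
\]
\end{thm}
\begin{proof}
The ordered spectra which solve \eqref{mf} are $u$ and one point $x^*$ with $x^*_1>x^*_2=\dots=x^*_d$. Let $\bar x$ be the mean of $x_2,\dots,x_d$. For $x_1>\bar x>0$,
\[
\log g(x_1)-\log g(\bar x)=(x_1-\bar x)\big(b(\log(x_1/\bar x))-\beta_s\big)\ge0.
\]
This is the derivative of $F$ along the line $x_2=\dots=x_d$. Hence $F(x^*)>0$, and (A) holds.

Near $x^*$, put $y=x_1-x_1^*$ and $z^2=\sum_{k\ge2}(x_k-\bar x)^2$. Both $y$ and $z^2$ extend to smooth symmetric functions. There $g(x_1)-g(\bar x)$ is of order $y^2$, $g'(\bar x)\ge c$, and the $c_{kl}$ are Lipschitz. Using $\sum_{k\ge2}(x_k-\bar x)=0$, lemma \ref{chain} gives, in a small neighborhood of $x^*$,
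\begin{equation}\label{local}
\begin{gathered}
\cL y\le-cy^2+C(z^2+1/n),\qquad|\cL y|\le C(y^2+z^2+1/n),\\
\cL z^2\le-cz^2+C/n.
\end{gathered}
\end{equation}
In this neighborhood, boxes leave the first row at rate at least $cn$.

\emph{Upper bound.} For a large constant $M$, the function $\zeta=y+Mz^2$ satisfies $\cL\zeta\le-c\zeta^2+C/n$. After shrinking the neighborhood, its quadratic variation grows at a rate of order $1/n$. Let $s=n^{1/3}\zeta$, $f_1=n^{1/3}\arctan(s+R)$ and $\phi(s)=(1+(s+R)^2)^{-1}$. By Taylor's formula,
\[
\cL f_1\le-cs^2\phi(s)+a\phi'(s)+o(1),
\]
where $a$ stays in a fixed interval $[a_0,a_1]\subset(0,\infty)$. Choose $R\ge1$ with $cR^2\ge2a_1$. For $s\le-R$, we have $\phi'\le\phi$, so the sum of the first two terms is at most $-cs^2\phi/2$. For $s\ge-R$, both terms are nonpositive and they do not vanish together. Since $s^2\phi\to1$ at infinity, we conclude that $\cL f_1\le-c'$ for some $c'>0$.

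Let $\chi\ge0$ be smooth, supported in the neighborhood, and equal to $1$ near $x^*$. Then $\cL(\chi f_1)\le-c'$ near $x^*$, and $\cL(\chi f_1)\le Cn^{1/3}$ everywhere. Let $f_2=\sum_k\int_0^{x_k}g$. By lemma \ref{chain}, $\cL f_2\le C/n$ everywhere, and $\cL f_2\le-c$ outside any fixed neighborhood of $\{u,x^*\}$. Let $\eps'$ be given by lemma \ref{confine} for $\eps=r_*$. For $M'$ large, the function $f=\chi f_1+M'n^{1/3}f_2$ is $O(n^{1/3})$ and satisfies $\cL f\le-c'/2$ on $\{r>\eps'\}$.

The mean hitting time of $\{r\le\eps'\}$ is therefore $O(n^{1/3})$. By the strong Markov property and lemma \ref{confine}, $\P_t(r>r_*)\le C/K+o(1)$ at $t=Kn^{1/3}/2$, for every initial state. The gentle measurement inequality and proposition \ref{upper} give the upper bound.

\emph{Lower bound.} Now let $s=n^{2/3}(y^2+z^2)$ and $f=(1-s)_+^4$. On $\{s\le2\}$ the jumps of $s$ are $O(n^{-2/3})$, and \eqref{local} gives $\cL s\le Cn^{-1/3}-cn^{2/3}z^2$. If $\Gamma$ denotes the rate of quadratic variation of $s$, then on this set
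\[
\cL f\ge-4(1-s)_+^3\cL s+6(1-s)_+^2\Gamma-C/n.
\]
If $\cL s>0$ and $s\ge1/2$, then $z^2\le C/n$, so $|y|\ge n^{-1/3}/2$ and $\Gamma\ge cn^{-1/3}$. Thus the sum of the first two terms is nonnegative when $1-s$ is below a small constant. Otherwise it is at least $-Cn^{-1/3}f$. Outside $\{s\le2\}$ we have $\cL f\ge0$. Hence $\cL f\ge-Cn^{-1/3}f-C/n$ everywhere.

Starting from a block with $x=x^*+O(1/n)$, we obtain $\Tr\rho_tf\ge e^{-CK}-o(1)$ at $t=Kn^{1/3}$. On the other hand $0\le f\le1$, and $\Tr\sigma f\to0$ by lemma \ref{statics}.
\end{proof}

\begin{cor}
For $d\ge3$ and $\beta=\beta_s$, the mixing time $\inf\{t:\dist(t)\le\eps\}$ of the interchange model is of order $n^{1/3}$ for every $\eps\in(0,1)$, and there is no cutoff.
\end{cor}

\end{document}
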